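\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\oo}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Alt}{\mathfrak{A}_4}
\newcommand{\wA}{\widehat{A}}
\newcommand{\wS}{\widehat{S}}
\newcommand{\FM}{\Phi^{\mathscr{P}}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\title{The Penegini--Polizzi surfaces with $p_g=q=2$ and $K^2=6$\\ as smoothings of a product-quotient surface}
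\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Penegini and Polizzi that the moduli space of surfaces with $p_g=q=2$ and $K^2=6$ has a generically smooth $4$-dimensional component whose general member is a quadruple cover of a $(1,3)$-polarized abelian surface. We compute the tangent space at a product-quotient surface with two nodes, where its dimension is at most $2+2$. Comparing this bound with an explicit family gives both the component and the smoothness of its general member.
\end{abstract}

{\small
\noindent\emph{Mathematics Subject Classification}: 14J29, 14J10.

\noindent\emph{Keywords}: surface of general type, Albanese map, product-quotient surface.}

\section{Introduction}

Minimal surfaces of general type with $p_g=q\geq 3$ are classified, whereas for $p_g=q=2$ one only has a list of families; see \cite{AC22} for an account. This paper concerns the family with $K^2=6$ and Albanese map of degree $4$ discovered by Penegini and Polizzi \cite{PP14}. Let $\MM=\MM^{\mathrm{can}}_{2,2,6}$ be the moduli space of canonical models of minimal surfaces of general type with $p_g=q=2$ and $K^2=6$. We give a new proof of their result.

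\begin{mainthm}[Penegini--Polizzi]
The space $\MM$ has an irreducible component $\MM_\Phi$ with the following properties.
\begin{itemize}
\item[$\boldsymbol{(i)}$] It has dimension $4$ and is generically smooth. Its general member $\wS$ is a smooth minimal surface with $K_{\wS}$ ample and $h^1(\wS,T_{\wS})=4$.
\item[$\boldsymbol{(ii)}$] For general $\wS$, the Albanese map $\hat\alpha\colon\wS\to\wA$ is finite of degree $4$. Its Tschirnhausen bundle $\EE^\vee$ is the Fourier--Mukai transform $\FM(\LL^{-1})$, for a polarization $\LL$ of type $(1,3)$ on the dual $A$ of $\wA$.
\item[$\boldsymbol{(iii)}$] It contains Penegini's $2$-dimensional family \cite{Pe11} of product-quotient surfaces $(C_1\times C_2)/\Alt$.
\end{itemize}
\end{mainthm}

The proof in \cite{PP14} extends a construction of Chen and Hacon \cite{CH06}. It determines the Heisenberg-invariant building data of a quadruple cover and checks by computer that the general cover is smooth. It then bounds $h^1(T_{\wS})$ by studying the cuspidal branch curve, with the help of Pirola's rigidity theorem for hyperelliptic curves. Alessandro and Catanese \cite{AC22} simplified the construction considerably by finding global equations in $A\times\PP^2$. Their approach to the moduli space rests on a theorem of Chen and Hacon about $\hat\alpha_*\omega_{\wS}$ and on the Casnati--Ekedahl theory of Gorenstein covers. They also study whether the component is a connected component, a question outside the theorem above.

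We use the equations of \cite{AC22}, read as a fibre product, and claim no novelty for them. The simplification lies in the rest of the proof, which takes place at a product-quotient surface $X$. This surface has two equisingular first-order deformations and two nodes, so its Kuranishi space has embedding dimension at most $4$. The fibre products form a family with four moduli through $X$. Hence the Kuranishi space is smooth, the family covers it, and both nodes are smoothed. We therefore need no smoothness check on the equations, no computation of the general branch curve, no deformation theory of the Albanese map, and no structure theorem for non-Galois quadruple covers.

The deformation theory of nodal quotients that we use goes back to Burns and Wahl \cite{BW74} and Catanese \cite{Ca89}. Lee and Polizzi \cite{LP12} compare an explicit family with the tangent space in the same way, for a different product-quotient surface; in their case an obstruction map has to be computed. Two elementary ideas come from \cite{PP14} and are proved again here: the argument of Lemma \ref{lem.FM}, and the description of the $(1,3)$-polarization by three translates of a theta divisor.

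Section \ref{sec.prel} states the general facts we need. Section \ref{sec.constr} constructs the family, Section \ref{sec.pq} shows that it contains the product-quotient surfaces, and Section \ref{sec.moduli} proves the Main Theorem.

\bigskip
\noindent\textbf{Notation and conventions.}
The ground field is $\CC$, and the index $j$ runs over $\ZZ/3\ZZ$. Translation by a point $b$ of an abelian variety is written $t_b$. The invariants and the Albanese map of a canonical model are those induced by its minimal resolution. For a finite flat cover $f\colon X\to Y$ we write $f_*\oo_X=\oo_Y\oplus\EE$, where $\EE$ is the kernel of the trace, and we call $\EE^\vee$ the \emph{Tschirnhausen bundle}.

\section{Preliminaries}\label{sec.prel}

\subsection{Bidouble covers}\label{sub.bidouble}

Let $V_4=\{1,v_0,v_1,v_2\}$ be the Klein group. A \emph{bidouble cover} of a smooth projective surface $B$ is a Galois cover $f\colon Y\to B$ with group $V_4$ and $Y$ normal. Its \emph{building data} $(M_j,D_j)$ are defined as follows. The divisor $D_j$ is the part of the reduced branch divisor with inertia group $\langle v_j\rangle$, and $\oo_B(-M_j)\subset f_*\oo_Y$ is the eigensheaf of the character with kernel $\langle v_j\rangle$. These data satisfy
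\begin{equation}\label{eq.bidouble}
2M_j\sim D_{j-1}+D_{j+1},\qquad M_{j-1}+M_{j+1}\sim M_j+D_j,
\end{equation}
and they determine the cover up to isomorphism; see \cite[Theorem 2.1]{Pa91}.

\subsection{Fourier--Mukai transforms}

Let $A$ and $\wA$ be dual abelian surfaces. A vector bundle $\FF$ on $\wA$ satisfies $\mathrm{IT}_0$ if $H^i(\FF\otimes\QQ)=0$ for all $i>0$ and all $\QQ\in\Pic^0(\wA)$. Its Fourier--Mukai transform $\FM(\FF)$ is then a vector bundle of rank $\chi(\FF)$ on $A$. By Mukai's inversion theorem \cite[Section 2]{Mu81}, the transform of $\FM(\FF)$ is concentrated in degree $2$, where it equals $(-1)^*\FF$.

\begin{lemma}\label{lem.FM}
If $\FF$ has rank $3$, satisfies $\mathrm{IT}_0$ and has $\chi(\FF)=1$, then $\FF\cong\FM(\LL^{-1})$ for a polarization $\LL$ of type $(1,3)$ on $A$.
\end{lemma}

\begin{proof}
The transform of $(-1)^*\FF$ is a line bundle, which we call $\LL^{-1}$. By inversion, the transform of $\LL^{-1}$ is $\FF$, placed in degree $2$. So $\chi(\LL^{-1})=3$ and $\LL^{-1}$ has index $2$. Thus $\LL$ is ample with $\chi(\LL)=3$, which means that it has type $(1,3)$.
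\end{proof}

\subsection{Deformations of canonical models}

Let $X$ be a canonical model. We use three standard facts; see \cite{Ca13} for a survey.
\begin{itemize}
\item[(D1)] There is a Kuranishi family of $X$, whose base $\Def(X)$ has tangent space $\Ext^1(\Omega^1_X,\oo_X)$. It induces every small deformation of $X$, and also of each nearby fibre (openness of versality, \cite{Fl81}).
\item[(D2)] The germ at $[X]$ of Gieseker's moduli space is the quotient of $\Def(X)$ by the finite group $\Aut(X)$.
\item[(D3)] Suppose that the singularities of $X$ are $r$ nodes. Their versal deformations $xy-z^2=s_k$ define a map $(s_1,\dots,s_r)\colon\Def(X)\to\CC^r$, and a fibre is smooth exactly when all $s_k\neq0$. The differential of this map is the last arrow in the local-to-global exact sequence
\begin{equation}\label{eq.ext}
0\longrightarrow H^1(X,T_X)\longrightarrow\Ext^1(\Omega^1_X,\oo_X)\longrightarrow\CC^r .
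\end{equation}
\end{itemize}

\section{The construction}\label{sec.constr}

We pull back a quadruple cover of the plane to an abelian surface and then divide by a group of order $9$. For $t$ in the open unit disc $\Delta\subset\CC$, set
\[
q_j:=y_j^2+t\,y_{j-1}y_{j+1},\qquad f_t:=[q_0:q_1:q_2].
\]

\begin{lemma}\label{lem.plane}
The map $f_t\colon\PP^2\to\PP^2$ is a finite flat morphism of degree $4$, with Tschirnhausen bundle $\oo(1)^{\oplus3}$. It has a fibre with exactly three points if and only if $t\neq0$.
\end{lemma}

\begin{proof}
Multiplying the equations $y_j^2=-t\,y_{j-1}y_{j+1}$ gives $(1+t^3)(y_0y_1y_2)^2=0$. So at a common zero of the $q_j$ one coordinate vanishes, and then all do. Hence $\CC[y_0,y_1,y_2]$ is a free graded module over $\CC[q_0,q_1,q_2]$, and the degrees of a basis are counted by $(1-s^2)^3/(1-s)^3=(1+s)^3$. Its even part has one generator of degree $0$ and three of degree $2$. Therefore $f_{t*}\oo=\oo\oplus\oo(-1)^{\oplus3}$.

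The map $f_0$ is the bidouble cover branched on the coordinate lines, so its fibres have $1$, $2$ or $4$ points. For $t\neq0$, consider the fibre over $[-t:1:1]$. Its equations are
\[
q_1-q_2=(y_1-y_2)(y_1+y_2-ty_0)=0,\qquad q_0+tq_1=0 .
\]
On the line $y_1+y_2=ty_0$ the second equation reads $(1+t^3)y_0^2=0$, which gives the point $[0:1:-1]$. On the line $y_1=y_2$ it reads $y_0^2+t^2y_0y_1+2ty_1^2=0$, which gives two more points because $t^4-8t\neq0$.
\end{proof}

Let $Z$ be a point of the Siegel upper half-space $\mathfrak{H}_2$. Put $e:={}^t(0,1)$, $\zeta:=\exp(2\pi i/3)$ and
\[
\theta_j(z):=\sum_{m\in\ZZ^2+je/3}\exp(\pi i\,{}^tmZm+2\pi i\,{}^tmz),\qquad z\in\CC^2 .
\]
Directly from the series we get
\begin{equation}\label{eq.theta}
\begin{aligned}
\theta_j(z+n)&=\zeta^{jn_2}\,\theta_j(z) &&\text{for } n\in\ZZ^2,\\
\theta_j(z+Zn)&=\exp(-\pi i\,{}^tnZn-2\pi i\,{}^tnz)\,\theta_{j+k}(z) &&\text{for } n\in\ZZ^2+ke/3 .
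\end{aligned}
\end{equation}
Consider the two isogenies of degree $3$
\[
A:=\CC^2/\big(Z\ZZ^2+(\ZZ\times3\ZZ)\big)\longrightarrow B:=\CC^2/(Z\ZZ^2+\ZZ^2)\longrightarrow\wA:=B/\langle b\rangle,
\]
where $b$ is the class of $Ze/3$. Their composite $\phi\colon A\to\wA$ has kernel $G:=\langle e,Ze/3\rangle\cong(\ZZ/3\ZZ)^2$.

The function $\theta_0$ defines the principal theta divisor $\Theta_0\subset B$, and $\theta_j$ defines $\Theta_j:=t_{jb}^*\Theta_0$. Let $D_j\subset A$ be the pull-back of $\Theta_j$. By \eqref{eq.theta}, the three $\theta_j$ are sections of the same ample line bundle $\HH:=\oo_A(D_0)$, which has $\HH^2=6$.

Let $W\subset\mathfrak{H}_2$ be the set where $\Theta_0\cap\Theta_1\cap\Theta_2=\emptyset$. Its complement is analytic, by the proper mapping theorem, and Proposition \ref{prop.pq} will show that $W\neq\emptyset$. So $U:=W\times\Delta$ is a connected manifold of dimension $4$.

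Fix $u=(Z,t)\in U$. Then $\varphi:=[\theta_0:\theta_1:\theta_2]\colon A\to\PP^2$ is a finite flat morphism of degree $6$. By \eqref{eq.theta}, both $\varphi$ and $f_t$ are $G$-equivariant if we let $G$ act on the target plane (coordinates $x_j$) and on the source plane (coordinates $y_j$) by
\[
e\colon\ x_j\mapsto\zeta^jx_j,\quad y_j\mapsto\zeta^{-j}y_j;\qquad\qquad
Ze/3\colon\ x_j\mapsto x_{j+1},\quad y_j\mapsto y_{j+1}.
\]
We define
\[
S_u:=\{(a,y)\in A\times\PP^2\mid\varphi(a)=f_t(y)\},\qquad X_u:=S_u/G,
\]
where $S_u$ has the scheme structure of the fibre product. These are the surfaces that \cite{AC22} defines by the $2\times2$ minors of the matrix with rows $(\theta_j)$ and $(q_j)$. Since $G$ acts freely on $A$, both squares in the following diagram are cartesian:
\[
\xymatrix{
X_u\ar[d]_{\hat\alpha} & S_u\ar[l]\ar[r]^{g}\ar[d] & \PP^2\ar[d]^{f_t}\\
\wA & A\ar[l]_{\phi}\ar[r]^{\varphi} & \PP^2 .}
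\]
In particular $\hat\alpha$ is finite and flat of degree $4$. The construction is holomorphic in $u$, and the map $(y,t)\mapsto(f_t(y),t)$ is finite and flat. Hence the $X_u$ form a proper flat family over $U$.

\begin{proposition}\label{prop.inv}
The Tschirnhausen bundle $\EE^\vee$ of $\hat\alpha$ satisfies $\mathrm{IT}_0$. If $X_u$ has at most rational double points, then it is a canonical model with $p_g=q=2$ and $K^2=6$, and $\hat\alpha$ is its Albanese map.
\end{proposition}

\begin{proof}
Lemma \ref{lem.plane} and base change give $\phi^*\EE^\vee=\HH^{\oplus3}$. For $\QQ\in\Pic^0(\wA)$, the space $H^i(\EE^\vee\otimes\QQ)$ is a direct summand of $H^i(A,\HH\otimes\phi^*\QQ)^{\oplus3}$, which vanishes for $i>0$. This proves $\mathrm{IT}_0$. Moreover $\chi(\EE^\vee)=3\chi(\HH)/9=1$, so Serre duality yields
\begin{equation}\label{eq.coh}
h^0(\EE\otimes\QQ)=h^1(\EE\otimes\QQ)=0,\qquad h^2(\EE\otimes\QQ)=1 .
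\end{equation}

Now assume that $X_u$ has at most rational double points. Taking $\QQ$ trivial in \eqref{eq.coh}, we see that $X_u$ is connected and has $p_g=q=2$. For non-trivial $\QQ$ we get $h^0(X_u,\hat\alpha^*\QQ)=0$. So $\hat\alpha^*\colon\Pic^0(\wA)\to\Pic^0(X_u)$ is injective, hence an isomorphism, and $\hat\alpha$ is the Albanese map.

The relative dualizing sheaf of $f_t$ is $\oo(-3)\otimes f_t^*\oo(3)=\oo(3)$. As $\omega_A$ is trivial, base change gives $\omega_{S_u}=g^*\oo(3)$. Since $g$ is finite of degree $6$, this line bundle is ample with self-intersection $54$. Thus $K_{X_u}$ is ample and $K_{X_u}^2=54/9=6$.
\end{proof}

\section{The product-quotient surfaces}\label{sec.pq}

We recall the surfaces of \cite{Pe11}. For $i=1,2$, let $\pi_i\colon C_i\to E_i'$ be a connected $\Alt$-cover of an elliptic curve, branched at a single point $o_i$ with branching order $2$. Such covers exist because $\Alt$ is generated by $(123)$ and $(12)(34)$, whose commutator is an involution. By a \emph{product-quotient surface} we mean any surface
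\[
X=(C_1\times C_2)/\Alt
\]
obtained from two such covers, the action being diagonal.

The cover $\pi_i$ has six ramification points, two for each involution of $\Alt$. So exactly $12$ points of $C_1\times C_2$ have a non-trivial stabilizer. These stabilizers have order $2$, and the $12$ points form two orbits. Hence the singularities of $X$ are two nodes.

\begin{proposition}\label{prop.pq}
Every product-quotient surface $X$ is isomorphic to $X_{(Z,0)}$ for some $Z\in W$.
\end{proposition}

\begin{proof}
Fix a $3$-cycle $\sigma$, and number the involutions of $V_4\subset\Alt$ so that $v_{j+1}=\sigma^{-1}v_j\sigma$. The curve $E_i:=C_i/V_4$ is an \'etale cyclic triple cover of $E_i'$. So it is elliptic, and $\sigma$ acts on it as the translation by a point $b_i$ of order $3$. The two fixed points of $v_j$ lie over one point $p_{ij}\in E_i$, and $p_{ij}=p_{i0}-jb_i$. Put
\[
B:=E_1\times E_2,\qquad b:=(b_1,b_2),\qquad\Theta_j:=\{p_{1j}\}\times E_2+E_1\times\{p_{2j}\}=t_{jb}^*\Theta_0 .
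\]
The divisor $\Theta_0$ is a principal polarization. Write $b=\lambda/3$ with $\lambda$ a primitive vector of the lattice of $B$, and complete $\lambda$ to a symplectic basis. This gives a period matrix $Z$ with $b=Ze/3$. After a translation, the $\Theta_j$ are then the divisors so named in Section \ref{sec.constr}. A point of $B$ lies on at most two of them, so $Z\in W$.

The surface $Y:=(C_1\times C_2)/V_4$ is a bidouble cover of $B$, with group $(V_4\times V_4)/V_4\cong V_4$ and building data of the form $(M_j,\Theta_j)$. We claim that the classes $\eta_j:=M_j-\Theta_j\in\Pic(B)$ vanish. The theorem of the square gives $\Theta_{j-1}+\Theta_{j+1}\sim2\Theta_j$, so \eqref{eq.bidouble} becomes
\[
2\eta_j=0,\qquad\eta_{j-1}+\eta_{j+1}=\eta_j .
\]
The automorphism $\sigma$ of $Y$ covers $t_b$ and conjugates $v_j$ to $v_{j+1}$, so $t_b^*\eta_j=\eta_{j+1}$. Torsion line bundles on $B$ are translation invariant. Hence the $\eta_j$ are equal, and the second relation proves the claim.

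It follows that $T:=Y\times_BA$ is a bidouble cover of $A$ with building data $(D_j,D_j)$. Now consider $S:=S_{(Z,0)}$, the pull-back of $f_0$ by $\varphi$. It is finite and flat over $A$, and it is smooth except over the singular points of the reduced curve $D_0+D_1+D_2$. So $S$ is normal, and it is a bidouble cover with the same building data as $T$. Therefore $T\cong S$ over $A$.

As $\sigma$ acts freely on $B$, we have $Y=X\times_{\wA}B$, and so $T=X\times_{\wA}A$. Thus the action of $G$ on $A$ has two lifts to $S$, with quotients $X$ and $X_{(Z,0)}$. The automorphisms of $S$ that cover an element of $G$ form a group of order $4\cdot9$. Both lifts are Sylow $3$-subgroups of this group. They are therefore conjugate, and the two quotients are isomorphic.
\end{proof}

\section{The moduli space}\label{sec.moduli}

Fix a product-quotient surface $X$. By Proposition \ref{prop.pq} we may write $X=X_{u_0}$ with $u_0=(Z_0,0)\in U$, and $[X]\in\MM$ by Proposition \ref{prop.inv}. Our family is induced near $u_0$ by a map of germs
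\[
\kappa\colon(U,u_0)\longrightarrow(\Def(X),0).
\]

\begin{lemma}\label{lem.h1}
We have $h^1(X,T_X)=2$.
\end{lemma}

\begin{proof}
The quotient map $\pi\colon C_1\times C_2\to X$ is \'etale outside a finite set, so the reflexive sheaves $T_X$ and $(\pi_*T_{C_1\times C_2})^{\Alt}$ coincide. Since $H^0(T_{C_i})=0$, the K\"unneth formula gives
\[
H^1(X,T_X)=H^1(C_1,T_{C_1})^{\Alt}\oplus H^1(C_2,T_{C_2})^{\Alt}.
\]
Near a ramification point $\pi_i$ has the form $w=s^2$, and the invariant vector fields are generated by $s\,\partial_s=2w\,\partial_w$. Hence $(\pi_{i*}T_{C_i})^{\Alt}=T_{E_i'}(-o_i)$. This is a line bundle of degree $-1$ on an elliptic curve, so it has $h^1=1$.
\end{proof}

\begin{proposition}\label{prop.def}
The germ $\Def(X)$ is smooth of dimension $4$, and $\kappa$ is finite and open. There are points $u\in U$ arbitrarily close to $u_0$ such that $X_u$ is smooth.
\end{proposition}

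\begin{proof}
Suppose that $\kappa(Z,t)=0$. Then $X_{(Z,t)}\cong X$, and for both surfaces $\hat\alpha$ is the Albanese map, by Proposition \ref{prop.inv}. The fibres of $\hat\alpha$ are exactly those of $f_t$, because $\varphi$ is surjective. So Lemma \ref{lem.plane} forces $t=0$. The two Albanese tori are also isomorphic. This leaves countably many possibilities for $Z$, since a lattice has countably many bases.

Thus the analytic set $\kappa^{-1}(0)$ is countable, and $u_0$ is isolated in it. So $\kappa$ is finite and $\dim\Def(X)\geq4$. Together with \eqref{eq.ext} and Lemma \ref{lem.h1}, this gives
\[
4\leq\dim\Def(X)\leq\dim\Ext^1(\Omega^1_X,\oo_X)\leq h^1(X,T_X)+2=4 .
\]
Hence $\Def(X)$ is smooth of dimension $4$. The map $\kappa$ is open, being a finite map between manifolds of the same dimension. Finally, the last arrow of \eqref{eq.ext} is surjective, so $(s_1,s_2)\colon\Def(X)\to\CC^2$ is a submersion. By (D3) the singular fibres lie over the hypersurface $s_1s_2=0$, and the last assertion follows because $\kappa$ is open.
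\end{proof}

\begin{proof}[Proof of the Main Theorem]
By (D2) and Proposition \ref{prop.def}, the space $\MM$ is normal of dimension $4$ at $[X]$. So $[X]$ lies on a unique irreducible component $\MM_\Phi$, and this component is generically smooth of dimension $4$.

Choose $u$ close to $u_0$ with $X_u$ smooth. Then $[X_u]\in\MM_\Phi$. By (D1) and Proposition \ref{prop.inv}, the surface $\wS=X_u$ satisfies the following conditions:
\begin{itemize}
\item[(a)] $\wS$ is smooth and $h^1(\wS,T_{\wS})\leq4$;
\item[(b)] the Albanese map of $\wS$ is finite of degree $4$;
\item[(c)] its Tschirnhausen bundle $\EE^\vee$ satisfies $\mathrm{IT}_0$.
\end{itemize}
Together these conditions are Zariski open in any algebraic family of canonical models. For (a) this is semicontinuity. For (b) one uses the relative Albanese map, which exists \'etale locally on the base. For (c) one uses semicontinuity and the properness of the relative $\Pic^0$. So (a), (b) and (c) hold for the general member $\wS$ of $\MM_\Phi$.

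A smooth canonical model is minimal with ample canonical class, and $h^1(\wS,T_{\wS})\geq\dim\MM_\Phi=4$. This proves $\boldsymbol{(i)}$. Since $\chi(\EE^\vee)=\chi(\EE)=\chi(\oo_{\wS})=1$, Lemma \ref{lem.FM} gives $\boldsymbol{(ii)}$.

It remains to see that the other product-quotient surfaces lie on the same component. The set $U^\circ\subset U$ where $X_u$ is smooth is the complement of a proper analytic subset, so it is connected and dense. The holomorphic moduli map $U^\circ\to\MM$ sends a non-empty open set into $\MM_\Phi$, hence it sends all of $U^\circ$ into $\MM_\Phi$. By Proposition \ref{prop.pq}, every product-quotient surface is a limit of surfaces $X_u$ with $u\in U^\circ$. As $\MM_\Phi$ is closed, $\boldsymbol{(iii)}$ follows.
\end{proof}

\begin{remark}
The proof also shows that $\MM$ is normal at every product-quotient surface. In particular no other component contains such a surface, so our $\MM_\Phi$ is the component so named in \cite{PP14}.
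\end{remark}

\begin{remark}
By Proposition \ref{prop.def}, the smooth surfaces $X_{(Z,0)}$ near $X$ have $h^1(T)=4$. The arXiv text of \cite{PP14} gives the value $8$ for them, in a statement that is not part of the Main Theorem. The discrepancy lies in the number of $G$-invariants of $\bigoplus_jH^0(\oo_{D_j}(D_j)\oplus\oo_{D_j})$, which is taken there to be $7$. Since $G$ permutes the three summands transitively, these invariants are the $\langle e\rangle$-invariants of one summand, and they have dimension $g(\Theta_0)+1=3$. With this value, the computation in \cite{PP14} also gives $h^1(T)=4$.
\end{remark}

\begin{thebibliography}{BW74}

\bibitem[AC22]{AC22}
M. Alessandro, F. Catanese, \emph{On the components of the Main Stream of the moduli space of surfaces of general type with $p_g=q=2$}, arXiv:2212.14872.

\bibitem[BW74]{BW74}
D. M. Burns, J. M. Wahl, \emph{Local contributions to global deformations of surfaces}, Invent. Math. \textbf{26} (1974), 67--88.

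\bibitem[Ca89]{Ca89}
F. Catanese, \emph{Everywhere non reduced moduli spaces}, Invent. Math. \textbf{98} (1989), 293--310.

\bibitem[Ca13]{Ca13}
F. Catanese, \emph{A superficial working guide to deformations and moduli}, in: Handbook of Moduli, Vol.~I, International Press, 2013; arXiv:1106.1368.

\bibitem[CH06]{CH06}
J. A. Chen, C. D. Hacon, \emph{A surface of general type with $p_g=q=2$ and $K_X^2=5$}, Pacific J. Math. \textbf{223} (2006), 219--228.

\bibitem[Fl81]{Fl81}
H. Flenner, \emph{Ein Kriterium f\"ur die Offenheit der Versalit\"at}, Math. Z. \textbf{178} (1981), 449--473.

\bibitem[LP12]{LP12}
Y. Lee, F. Polizzi, \emph{Deformations of product-quotient surfaces and reconstruction of Todorov surfaces via $\mathbb{Q}$-Gorenstein smoothing}, arXiv:1201.4925.

\bibitem[Mu81]{Mu81}
S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

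\bibitem[Pa91]{Pa91}
R. Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417} (1991), 191--213.

\bibitem[Pe11]{Pe11}
M. Penegini, \emph{The classification of isotrivially fibred surfaces with $p_g=q=2$}, with an appendix by S. Rollenske, Collect. Math. \textbf{62} (2011), 239--274.

\bibitem[PP14]{PP14}
M. Penegini, F. Polizzi, \emph{A new family of surfaces with $p_g=q=2$ and $K^2=6$ whose Albanese map has degree $4$}, J. London Math. Soc. (2) \textbf{90} (2014), 741--762; arXiv:1207.3526.

\end{thebibliography}

\end{document}
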